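\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\GamL}{\Gamma L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Collineation Groups with Few Orbits on Antiflags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible subgroups of $\GamL(n,p^e)$ with at most $p^e/2e$ orbits on antiflags, and extend the Cameron--Kantor classification of antiflag transitive and $2$-transitive collineation groups to all algebraic extensions of finite fields. Over $\mathbb C$, every $2$-transitive linear group of degree $n$ contains $SL(n,\mathbb C)$ if and only if $n\le5$.
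\end{abstract}

\maketitle

\section{Introduction}

Cameron and Kantor \cite{CK} proved that, for $n\ge3$, a subgroup of $\GamL(n,q)$ acting $2$-transitively on points contains $SL(n,q)$, unless it is $A_7<SL(4,2)$. They did this by finding all antiflag transitive subgroups of $\GamL(n,q)$; the corrected list is in Kantor's revision \cite{K}. Apart from small exceptions, such a group has a normal subgroup $SL(n,q)$, $Sp(n,q)$ or $G_2(q)$ ($n=6$, $q$ even), or else $q=2$ or $4$ and it has a normal subgroup of one of these types over $GF(q^2)$. Here we relax two hypotheses of that classification: that there is only one orbit, and that the field is finite.

By an \emph{antiflag} we mean a non-incident point-hyperplane pair. We write $a(G)$ for the number of orbits of $G$ on antiflags, and assume throughout that $n\ge3$.

\begin{main}
Let $q=p^e$ with $p$ prime, and let $G$ be an irreducible subgroup of $\GamL(n,q)$ with $a(G)\le q/2e$. Then one of the following holds:
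\begin{itemize}
\item[\rm(i)] $G$ is antiflag transitive;
\item[\rm(ii)] $q$ and $e$ are powers of $2$, $a(G)=q/2e$, and $G\unrhd SL(\frac12n,q^2)$, $Sp(\frac12n,q^2)$ or $G_2(q^2)$ (with $n=12$); or
\item[\rm(iii)] $q$ is a square, and $G\unrhd SU(n,\sqrt q)$ or $SL(n,\sqrt q)$.
\end{itemize}
\end{main}

\begin{main}
Let $F$ be an infinite algebraic extension of $GF(p)$, and let $G$ be an irreducible subgroup of $\GamL(n,F)$ with finitely many orbits either on antiflags or on ordered pairs of points. Then $G\unrhd SL(n,F)$, $Sp(n,F)$ or $G_2(F)$ (with $n=6$, $p=2$). In particular, if $G$ is $2$-transitive on points then $G\ge SL(n,F)$.
\end{main}

\begin{main}
Let $F$ be algebraically closed and $n\le5$. If $G\le GL(n,F)$ is $2$-transitive on points, then $G\ge SL(n,F)$.
\end{main}

\begin{main}
Let $F$ have infinite transcendence degree over its prime field, and let $n\ge6$. Then $GL(n,F)$ has a free subgroup that is both $2$-transitive on points and antiflag transitive.
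\end{main}

Since $q/2e\ge1$, every antiflag transitive group satisfies the hypothesis of Theorem I. The groups over $GF(q^2)$ in \cite{K} are the instances of (ii) with $q/2e=1$; the same series continues with $q=16,256,\dots$. The bound is asymptotically sharp: for even $n$ the group $\GamL(\frac12n,q^2)$ has $(1+o(1))q/2e$ orbits on antiflags. If $q$ is an odd prime it has exactly $(q+1)/2$, so that the bound is then best possible (Section 4).

Theorem II shows that the Cameron--Kantor classification holds, with no exceptions, over all infinite locally finite fields. One might hope that it holds over every field. Theorem IV shows that it fails over every uncountable field, and Theorem III shows that the restriction $n\ge6$ there cannot be improved. These results give a partial answer to a question of Neumann and Praeger \cite[Problem 11.70]{Kou}, who asked for the $2$-transitive subgroups of $PGL(n,F)$ when $F$ is infinite. Fields such as $\mathbb Q$ are not settled here (see Section 10).

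Using the Classification of the Finite Simple Groups, Hering \cite{He} and Liebeck \cite{Li} determined the finite linear groups with at most two orbits on points; see \cite{GGP,FX} for related results on classical geometries, and \cite{BW} for recent bounds on the orders of irreducible groups. The hypothesis of Theorem I does not visibly restrict $G$ to two orbits on points. We show by elementary arguments that it does, and then quote \cite{He,Li}. Thus Theorem I, unlike \cite{CK}, depends on the Classification. Theorems II--IV do not.

Over infinite fields, $2$-transitive algebraic groups were classified by Knop \cite{Kn}, and $2$-transitive Lie groups by Tits (see \cite{Kr}). Our groups are not assumed to be closed in any sense. The finite analogue of Theorem III is due to Wagner \cite{W}. Theorem IV combines two known ideas: the use of a valuation to produce free products of linear groups \cite{N,T}, and the construction of a $2$-transitive group by adjoining one element at a time, as in \cite{RST}.

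Part I (Sections 2--5) treats finite fields. Its starting point, \eqref{count}, is a quantitative form of \cite[(4.1)]{K}. Part II (Sections 6--9) treats infinite fields. From Sections 3--5 it uses only Section 3.

\bigskip
\centerline{I. THEOREM I}

\section{Preliminaries}

Let $V=F^n$. \emph{Points}, \emph{lines} and \emph{planes} are subspaces of dimension $1$, $2$ and $3$, and a subspace is often identified with its set of points. The stabilizer of $L$ in $G$ is $G_L$, and $G_L^L$ is the projective group that it induces on $L$. The number of point-orbits of $G$ is $o(G)$.

Let $Z$ be the group of scalar transformations. Since $(GZ)''=G''$, and the normal subgroups in Theorems I--III are perfect, \emph{we may assume in those theorems that $Z\le G$}. Note that every perfect subgroup of $\GamL(V)$ centralizes $Z$.

We now state the results that will be quoted.

\begin{theorem}[Cameron--Kantor {\cite[Theorem I]{K}}]\label{CK}
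A subgroup of $\GamL(n,q)$, $q>2$, that is $2$-transitive on points contains $SL(n,q)$.
\end{theorem}

Recall also that $SL(n,q)$, $Sp(n,q)$ and $G_2(q)<Sp(6,q)$ ($q$ even) are antiflag transitive; for the last see \cite[(A.5)]{K}.

\begin{theorem}[Dickson {\cite[Chap.~12]{Di}}]\label{Dickson}
Every subgroup of $PGL(2,q)$
\begin{itemize}
\item[\rm(a)] has a cyclic $p'$-subgroup of index at most $2$;
\item[\rm(b)] fixes a point;
\item[\rm(c)] is conjugate to $PSL(2,r)$ or $PGL(2,r)$, where $q$ is a power of $r$; or
\item[\rm(d)] is $A_4$, $S_4$ or $A_5$ of order prime to $p$, or is $A_5$ with $p=3$.
\end{itemize}
\end{theorem}

\begin{theorem}[Gallai \cite{Ga}; see \cite{GS}]\label{Gallai}
If the edges of a finite complete graph are colored so that no triangle has three different colors, then at most two colors form connected spanning subgraphs.
\end{theorem}

In the next statement some classes of \cite{Li} have been merged. In particular, its classes (A3)--(A5) all fall under (b).

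\begin{theorem}[Hering \cite{He}, Liebeck {\cite[Main Theorem and Appendix 1]{Li}}]\label{HL}
Let $G$ be an irreducible linear group on a finite $GF(p)$-space $V$, not contained in $\GamL(1,|V|)$.

{\rm(i)} Suppose that $G$ is transitive on $V-\{0\}$ and $|V|\ne p^2,2^4,3^4$. Then either $V=GF(r)^m$ with $m\ge2$ and $G\unrhd SL(m,r)$, $Sp(m,r)$ or $G_2(r)'$ ($m=6$, $p=2$), or $|V|=3^6$ and $G=SL(2,13)$ is absolutely irreducible.

{\rm(ii)} Suppose that $G$ has two orbits on $V-\{0\}$ and $|V|\ge5^6$. Then one of the following holds:
\begin{itemize}
\item[\rm(a)] $V=V_1\oplus V_2$, and $(V_1\cup V_2)-\{0\}$ is an orbit;
\item[\rm(b)] $G$ acts semilinearly over some field $K$ and preserves a decomposition $V=V_1\otimes_KV_2$ with $\dim_KV_1=2\le\dim_KV_2$;
\item[\rm(c)] $V=GF(r)^m$, and $G$ has a perfect normal subgroup $S$ with $\End_S(V)=GF(r)$, where either $S=SU(m,\sqrt r)$, or $S$ is of type $\Omega^\pm(m,r)$, $SL(5,r)$, $B_3(r)$, $D_5(r)$ or $Sz(r)$ and one orbit on $PG(m-1,r)$ is an intersection of quadrics or an ovoid; or
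\item[\rm(d)] $|V|=5^6$ or $3^{12}$, and $G$ has an absolutely irreducible normal subgroup $2.J_2$, $2.G_2(4)$ or $2.Suz$.
\end{itemize}
\end{theorem}

The remaining two results concern algebraic groups over an algebraically closed field. Neither depends on the Classification.

\begin{theorem}[Knop \cite{Kn}]\label{Knop}
If a connected closed subgroup of $GL_n$ is transitive on nonzero vectors, then its derived group is $SL_n$, $Sp_n$, or $G_2$ (with $n=6$, in characteristic $2$).
\end{theorem}

\begin{theorem}[Larsen--Pink {\cite[Theorems 0.5, 0.6]{LP}}]\label{LP}
An adjoint simple algebraic group $\mathbf A$ has a rational representation with the following property. If a finite subgroup $\Gamma$ has the same invariant subspaces as $\mathbf A$, then $(\mathbf A^\Phi)'\le\Gamma\le\mathbf A^\Phi$ for a Steinberg endomorphism $\Phi$ such that $(\mathbf A^\Phi)'$ is simple.
\end{theorem}

\section{Antiflags and lines}

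In this section $G$ is any subgroup of $\GamL(n,q)$, $q=p^e$. For a point $x$ on a line $L$, let $m(x,L)$ be the number of orbits of $G_{xL}$ on $L-x$.

\begin{lemma}\label{count}
$a(G)=o(G)+\sum(m(x,L)-1)$, where the sum is over representatives of the $G$-orbits of incident point-line pairs. Moreover, $a(G)$ is at most the number of $G$-orbits on ordered pairs of points.
\end{lemma}

\begin{proof}
A collineation group of a finite projective space has equally many orbits on points and on hyperplanes \cite[(2.3.1)]{De}. Apply this to $G_x$ acting on $V$ and on $V/x$. If $G_x$ has $s$ orbits of lines on $x$, with representatives $L_1,\dots,L_s$, then it has $1+\sum_im(x,L_i)$ orbits of hyperplanes, and $s$ of these consist of hyperplanes on $x$. Now sum over representatives $x$ of the point-orbits.
\end{proof}

\begin{lemma}\label{lines}
Suppose that $o(G)\ge2$ and $a(G)\le q/2e$. Then, for each line $L$, one of the following holds:
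\begin{itemize}
\item[\rm(i)] $G_L$ is transitive on $L$;
\item[\rm(ii)] $G_L$ has two orbits on $L$, of lengths $1$ and $q$; or
\item[\rm(iii)] $q$ is a square, $G_L^L\ge PSL(2,\sqrt q)$, and $G_L$ has two orbits on $L$, of lengths $\sqrt q+1$ and $q-\sqrt q$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $X=G_L^L$ is intransitive, and set $Y=X\cap PGL(2,q)$. For $x\in L$ we have $m(x,L)<q/2e$ by \eqref{count}, so $|X_x|>2e$. Hence
$$|Y_x|\ge3\quad\text{for every }x\in L.$$
This excludes case (a) of \eqref{Dickson}, since a cyclic $p'$-subgroup is semiregular outside at most two points.

In case (b), we can write $Y$ as the group of maps $z\mapsto tz+u$, where $t$ ranges over a subgroup $T\ne1$ of $GF(q)^*$ and $u$ over an additive group $U$. Here $U$ is a vector space over the field generated by $T$. The fixed point $u/(1-t)$ of an element with $t\ne1$ is therefore in $U$. Thus $U=GF(q)$, and (ii) holds.

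In case (c), all fixed points of nontrivial elements are defined over $GF(r^2)$. Since $Y$ is intransitive, $q=r^2$ and (iii) holds.

In case (d), the points over the algebraic closure whose stabilizers have order at least $3$ form two orbits. Their lengths are $4,4$ for $A_4$; $6,8$ for $S_4$; and $12,20$ for $A_5$, or $12,10$ if $p=3$. Since $L$ must be the union of both orbits, $q=7$, $13$ or $31$, respectively. Then $X=Y$, and the point stabilizers are cyclic of orders $3$ and $k$, with $k\le5$. Each fixes two points and is semiregular on the rest. Now \eqref{count} gives
$$a(G)\ge2+(q-1)/3+(q-1)/5>q/2,$$
a contradiction.
\end{proof}

\section{The transitive case}

\begin{lemma}\label{field}
Suppose that $G\le\GamL(n,q)$ normalizes a field $E$ of linear transformations that is an extension of $GF(q)$ of degree $d$. Then $a(G)\ge o(G)\,q^{d-1}/de$.
\end{lemma}

\begin{proof}
Let $\Tr\colon E\to GF(q)$ be the trace. Every hyperplane is the kernel of $\Tr\circ f$ for an $E$-linear map $f\colon V\to E$, unique up to a factor in $GF(q)^*$. Attach to the antiflag $(\la v\ra,\ker\Tr\circ f)$ the element $z=f(v)/\Tr f(v)$. For each point $\la v\ra$, all $q^{d-1}$ elements of trace $1$ arise. An element of $G$ inducing $\sigma$ on $E$ sends $z$ to $z^\sigma$, and $|\Aut E|=de$.
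\end{proof}

\emph{Remark.} The group $GL(\frac12n,q^2)$ is transitive on the antiflags with a given value of $z$. Hence $a(\GamL(\frac12n,q^2))$ is the number of orbits of $\Aut GF(q^2)$ on the $q$ elements of trace $1$. This is $(q+1)/2$ if $q$ is an odd prime, and $q/2e$ if $q$ and $e$ are powers of $2$. In general it is $(1+o(1))q/2e$, since only $O(q^{2/3}\log q)$ elements of trace $1$ lie in proper subfields.

\smallskip
For the rest of Part I, $G$ is as in Theorem I and contains $Z$. Thus $G$ is irreducible over $GF(p)$, and has $o(G)$ orbits on nonzero vectors. If $q\le4$ then $a(G)=1$, so we assume that $q\ge5$.

If $G\le\GamL(1,q^n)$, then $|G/Z|\le ne(q^n-1)/(q-1)$. There are $q^{n-1}(q^n-1)/(q-1)$ antiflags, so $a(G)\ge q^{n-1}/ne>q/2e$. Hence $G$ is not contained in $\GamL(1,q^n)$.

\begin{lemma}
If $o(G)=1$, then {\rm(i)} or {\rm(ii)} of Theorem I holds.
\end{lemma}

\begin{proof}
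Part (i) of \eqref{HL} applies, and provides a perfect normal subgroup $S$. Since $S$ centralizes $Z$, the field $\End_S(V)$ contains $GF(q)$. This rules out $SL(2,13)$, so $\End_S(V)=GF(r)$ with $r=q^d$. If $d=1$ then $S$ is antiflag transitive. Otherwise \eqref{field} gives $q^{d-1}/de\le a(G)\le q/2e$. Then $d=2$ and $a(G)=q/2e$, so $2e$ divides $q$ and (ii) holds.
\end{proof}

\section{The intransitive case}

Now assume that $o(G)\ge2$. A line meeting two orbits contains a point $x$ with $m(x,L)\ge2$, so $a(G)\ge3$ by \eqref{count}. Hence $q\ge6e$. In particular $q\ge7$, and $q\ge25$ if $q$ is a square.

\begin{lemma}\label{two}
{\rm(i)} No line meets a $G$-invariant set of points in exactly two points.

{\rm(ii)} $G$ does not preserve a nontrivial decomposition of $V$ as a direct sum of subspaces.

{\rm(iii)} $G$ does not normalize a commutative semisimple ring of linear transformations properly containing $GF(q)$.
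\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{lines}. For (ii), apply (i) to the union of the summands and a line joining two of them. By (ii), a ring as in (iii) has no nontrivial idempotents, so it is a field. Then \eqref{field} gives $a(G)\ge2q^{d-1}/de>q/2e$.
\end{proof}

\begin{lemma}
$o(G)=2$.
\end{lemma}

\begin{proof}
Color the edge $\{u,v\}$ of the complete graph on $V$ by the orbit of the point $\la u-v\ra$. The three points arising from a triangle are collinear, so by \eqref{lines} no triangle has three colors. Every orbit spans $V$, so every color forms a connected spanning subgraph. Apply \eqref{Gallai}.
\end{proof}

\begin{lemma}\label{square}
$q$ is a square.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the two orbits. If $q$ is not a square, then by \eqref{lines} every line meets one of them in at most one point. We show by induction on $k\ge2$ that no $k$-space $W$ is spanned both by $X\cap W$ and by $Y\cap W$. For $k=n$ this contradicts irreducibility.

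The case $k=2$ is clear. Let $W$ be a counterexample with $k\ge3$. There are a hyperplane $W'$ of $W$ spanned by points of $X$, and a point $x\in X\cap(W-W')$. By induction, $Y\cap W'$ lies in a hyperplane of $W'$, so $|X\cap W'|\ge q^{k-2}$. Each line joining $x$ to a point of $X\cap W'$ has at least $q$ points in $X$. Thus $|X\cap W|>q^{k-2}(q-1)$, and the same is true of $Y$. But $2q^{k-2}(q-1)\ge q^k/(q-1)$, which exceeds the number of points of $W$.
\end{proof}

\emph{Completion of the proof of Theorem I.} Now $|V|\ge25^3$, so part (ii) of \eqref{HL} applies. We consider its four cases.

In case (a), a point contained in $V_1\cup V_2$ lies in one $V_i$, since a group is not a union of two proper subgroups. Then the $V_i$ are $GF(q)$-subspaces, contrary to \eqref{two}.

In cases (c) and (d), the given normal subgroup $S$ centralizes $Z$, so $\End_S(V)=GF(q)$ by \eqref{two}. This excludes (d), since $q$ is not prime. If $S$ is unitary, then (iii) of Theorem I holds. Otherwise some orbit is an intersection of quadrics or an ovoid. It is not a subspace, so some line meets it in exactly two points, contrary to \eqref{two}.

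In case (b), the simple tensors form an orbit $\Sigma$ of points. Call the sets $u\otimes V_2$ and $V_1\otimes w$ (for $u,w\ne0$) \emph{generators}. They form two families, and each member of one family meets each member of the other in a $1$-dimensional $K$-space. Every additive group of simple tensors lies in a generator. Hence each $x\in\Sigma$ lies in one or two generators, and by transitivity this number does not depend on $x$. If it is one, that generator is $Z$-invariant. If it is two, then $Z$ fixes the $1$-dimensional $K$-space containing $x$ for every $x\in\Sigma$, and hence fixes every generator. In either case each point of $\Sigma$ lies in a $Z$-invariant generator. Consequently, if some generator is not $Z$-invariant, then all generators in the other family are.

We can therefore write $V=A\otimes_KB$, with $\{A,B\}=\{V_1,V_2\}$, so that $Z$ fixes every $a\otimes B$. Then each element of $Z$ is $K$-linear and acts only on the factor $B$. Thus $K$ and $GF(q)$ generate a commutative semisimple ring normalized by $G$. By \eqref{two}, $K\subseteq GF(q)$, and $B$ is a $GF(q)$-space.

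Let $a,a'\in A$ be independent over $K$. If $b,b'\in B$ were independent over $GF(q)$, the line $\la a\otimes b,a'\otimes b'\ra$ would meet $\Sigma$ in exactly two points. Hence $B$ has dimension $1$ over $GF(q)$. Then $\dim_KA=n\ge3$, so $B=V_1$, $K=GF(\sqrt q)$, and $\Sigma$ is a subgeometry $PG(n-1,\sqrt q)$.

Every point outside $\Sigma$ is on exactly one line meeting $\Sigma$ in $\sqrt q+1$ points, so $G$ is transitive on these lines. For each such line $L$, \eqref{lines} shows that $G_L$ is $2$-transitive on $L\cap\Sigma$. Thus $G$ is $2$-transitive on $\Sigma$. Since the kernel of this action is solvable, \eqref{CK} yields $G\unrhd SL(n,\sqrt q)$. \qed

\bigskip
\centerline{II. THEOREMS II--IV}

\section{Locally finite fields: the Zariski closure}

In Sections 6 and 7, $F$ and $G\ge Z$ are as in Theorem II. Under either hypothesis, $G$ has finitely many orbits on points. We often use the fact that $\Aut F$ is procyclic and has finite orbits on $F$. In particular, each element of $\GamL(n,F)$ has finite orbits on $V$.

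Set $\overline V=V\otimes\overline F$. Let $\bH$ be the identity component of the Zariski closure of $G\cap GL(n,F)$ in $GL(\overline V)$, and let $G_1=G\cap\bH$. Then $G_1$ is normal in $G$, dense in $\bH$, and of finite index in $G\cap GL(n,F)$.

\begin{lemma}\label{multfree}
$V$ is a direct sum of pairwise non-isomorphic irreducible $G_1$-modules, and so is $\overline V$.
\end{lemma}

\begin{proof}
By Clifford's theorem $V$ is completely reducible. The endomorphism ring of an irreducible submodule is a division ring algebraic over $GF(p)$, hence a field. Once the first assertion is proved, $\End_{G_1}(V)$ is a product of fields, and the second follows.

Suppose that a homogeneous component $U$ has multiplicity $m\ge2$, so that $\End_{G_1}(U)$ is the ring of $m\times m$ matrices over a field $E\supseteq F$. The irreducible submodules of $U$ form a projective space $\mathcal W=PG(m-1,E)$. The group $B=G_U/G_1$ acts on $\mathcal W$ through $P\GamL(m,E)$, with field automorphisms extending those induced on $F$. It has finitely many orbits, since $G_U$ has finitely many on points. Let $B_0$ be the finite kernel of $B\to\Aut F$.

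Suppose that some $g\in B$ induces an automorphism of $F$ of infinite order. Since $B'\le B_0$, the group $C_B(g)$ has finite index in $B$, and so has finitely many orbits on $\mathcal W$. The cycles of $g$ on $\mathcal W$ are finite, and have constant length on each of these orbits. Hence some positive power of $g$ is trivial on $\mathcal W$, and therefore on $E$. This is a contradiction.

Thus $B/B_0$ is periodic, and its primary components are finite cyclic groups. The group $C_B(B_0)$ has finite index in $B$ and is nilpotent. Let $A$ be the product of its primary components for the primes not dividing $|B_0|$. Then $A$ has finite index in $B$, acts faithfully on $E$, and is the union of a chain of finite cyclic groups $A_i$. Norm maps between finite-degree extensions of locally finite fields are surjective, so a generator of $A_i$ lifts to a semilinear map of the same order. By Hilbert's Theorem 90, $A_i$ fixes all points of a subgeometry of $\mathcal W$ over the infinite field $E^{A_i}$.

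On the other hand, $A$ is abelian and has finitely many orbits, so it has only finitely many point stabilizers. For large $i$, no proper one contains $A_i$. Then $A$ has infinitely many fixed points, a contradiction.
\end{proof}

Let $\bN$ be the normalizer of $\bH$ in $GL(\overline V)$. Both groups are defined over some finite subfield $F_0$ of $F$. Below, $q$ is always the order of a finite field between $F_0$ and $F$, and $\bN^0(q)=\bN^0\cap GL(n,q)$.

\begin{lemma}\label{bounded}
The number of orbits of $\bN^0(q)$ on the antiflags of $PG(n-1,q)$ is bounded independently of $q$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the variety of antiflags, or of ordered pairs of points, according to the hypothesis on $G$. The elements of $G$ that act trivially on $F_0$ form a subgroup of finite index. Each has the form $M\sigma$, with $M\in\bN$ and $\sigma$ a field automorphism acting on coordinates. A member of $\Omega(F)$ has only finitely many images under the maps $\sigma$. Hence $\Omega(F)$ is contained in finitely many $\bN^0$-orbits.

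By the Lang--Steinberg theorem, the number of $\bN^0(q)$-orbits on the $GF(q)$-points of one such orbit is at most the number of components of a stabilizer. This bounds the number of orbits on $\Omega(GF(q))$. In the case of pairs of points, now use \eqref{count}.
\end{proof}

\begin{lemma}\label{closure}
$\bH=\bS\overline F^{\,*}$, where $\bS$ is $SL_n$, $Sp_n$ or $G_2$ (with $n=6$, $p=2$).
\end{lemma}

\begin{proof}
By \eqref{multfree}, the connected group $\bN^0$ preserves each irreducible $\bH$-summand of $\overline V$. Suppose that there is more than one, and let $\pi$ be the projection onto the first. Then $(\la v\ra,\ker f)\mapsto f(\pi v)/f(v)$ is a nonconstant $\bN^0$-invariant function on antiflags. It takes infinitely many values on the Zariski dense set of antiflags over $F$, contrary to \eqref{bounded}. Thus $\bH$ is irreducible. It is therefore the product of a semisimple group $\bS$ and the scalars, and $\bN^0=\bH$.

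Let $Y$ be the unique closed $\bH$-orbit of points of $\overline V$. It is defined over $F_0$, and has rational points by Lang's theorem. As $Y(F)$ is $G_1$-invariant, it spans $V$. If $Y(F)$ is not the set of all points of $V$, then some line $L$ joining two of its points is not contained in $Y$. Thus $L\cap Y$ is finite. For suitably large $q$, the line $L$ is defined over $GF(q)$ and has at least $2$ and at most $\sqrt q$ rational points in $Y$; moreover, $a(\bH(q))\le q/2e$ by \eqref{bounded}. This contradicts \eqref{lines}.

Hence $Y$ contains all points of $V$, and so all points of $\overline V$. Now \eqref{Knop} applies.
\end{proof}

\section{Locally finite fields: completion of the proof}

Write $G_1$ as the union of a chain of finite groups $\Gamma_i$. The image of $G_1$ in the adjoint group of $\bS$ is dense. Hence, for large $i$, the image of $\Gamma_i$ spans the same algebra as the adjoint group in the representation of \eqref{LP}. Since $\bS$ is simply connected, it follows that the last term $S_i$ of the derived series of $\Gamma_i$ is $\bS^{\Phi_i}$ for some Steinberg endomorphism $\Phi_i$.

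After passing to a subsequence, we may assume that the groups $S_i$ are all of the same one of the types
$$SL(n,q_i),\quad Sp(n,q_i),\quad G_2(q_i),\quad SU(n,\sqrt{q_i}),\quad Sz(q_i)\ \ (n=4).$$
Here $q_i\to\infty$, and $S_i$ acts in its natural absolutely irreducible representation, whose traces generate $k_i=GF(q_i)\subset F$. The group $S=\bigcup S_i$ is generated by the finite perfect subgroups of $G_1$, so it is normal in $G$. Set $K=\bigcup k_i$, an infinite subfield of $F$.

Choose a basis of $V$ so that $S_1\le GL(n,k_1)$. The $k_i$-span of $S_i$ has dimension $n^2$ and contains $M_n(k_1)$, so it is $M_n(k_i)$. Thus $S\le GL(n,K)$, and $G$ normalizes $M_n(K)$. By the Skolem--Noether theorem,
$$G\le Z\,GL(n,K)\Aut F.$$

\begin{lemma}
$K=F$.
\end{lemma}

\begin{proof}
Suppose that $\theta\in F-K$. Let $\tau\ne1$ be an automorphism of $E=K(\theta)$ over $K$, acting on coordinates. Then $G$ permutes the points and hyperplanes defined over $E$. For an antiflag $(\la v\ra,\ker f)$ over $E$, the element
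$$\frac{f(v^\tau)\,f^\tau(v)}{f(v)\,f^\tau(v^\tau)}$$
is preserved by $G$ up to field automorphisms. So is the cross ratio of $x,x^\tau,y,y^\tau$, for points $x,y$ over $E$ on a line defined over $K$.

For $\kappa\in K^*$, take $v=(1,\theta,0,\dots,0)$ and $f=(\theta+\kappa,-1,0,\dots,0)$, and take $x=\la v\ra$ and $y=\la(1,\theta+\kappa,0,\dots,0)\ra$. With a suitable ordering in the cross ratio, both invariants equal $1-(\theta-\theta^\tau)^2/\kappa^2$. This takes infinitely many values, contrary to the hypothesis on $G$.
\end{proof}

\begin{lemma}
The groups $S_i$ are neither unitary nor Suzuki groups.
\end{lemma}

\begin{proof}
In the unitary case, the involutory automorphism of $k_i$ sends $\tr g$ to $\tr g^{-1}$ for all $g\in S_i$. These automorphisms are therefore compatible, and define an involution $\tau$ of $F$. Then $S$ preserves a nondegenerate hermitian form $h$. In the Suzuki case, $S$ preserves a nondegenerate alternating form. In both cases the form is unique up to a scalar, so $G$ preserves the associated polarity. Antiflags then correspond to ordered pairs of non-perpendicular points. Thus, under either hypothesis, $G$ has finitely many orbits on such pairs.

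In the unitary case, $h(v,w)h(w,v)/h(v,v)h(w,w)$ is preserved by $G$ up to field automorphisms. If $e_1,e_2$ are orthonormal, its value for $v=e_1$ and $w=e_1+\kappa e_2$ is $1/(1+\kappa\kappa^\tau)$. Infinitely many values occur, which is a contradiction.

In the Suzuki case, let $O$ be the set of points fixed by elements of $S$ of order $4$. It is $G$-invariant, and is the increasing union of the Tits ovoids of the groups $S_i$. A line $L$ joining two points of $O$ is nonsingular and contains no third point of $O$. Coordinatize $L$ so that these two points are $0$ and $\infty$. Then $G_L$ acts by maps $z\mapsto c(z^\sigma)^{\pm1}$. The ratio $z_1/z_2$ now shows that $G$ has infinitely many orbits on pairs of distinct points of $L$. This is again a contradiction.
\end{proof}

For large $i$, the group $\bS$ is defined over $k_i$. Then $S_i\le\bS(k_i)$, and these groups have the same order. Hence $S=\bS(F)$, which is $SL(n,F)$, $Sp(n,F)$ or $G_2(F)$. In the last two cases $G$ preserves a symplectic polarity, and so is not $2$-transitive. This proves Theorem II. \qed

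\section{Theorem III}

Let $Z\le G\le GL(n,F)$, with $G$ $2$-transitive on points. In the first two lemmas, $F$ may be any infinite field. Since $G$ is transitive on lines, a statement proved for one line holds for all.

\begin{lemma}\label{psl}
$G_L^L\ge PSL(2,F)$ for each line $L$.
\end{lemma}

\begin{proof}
For $x\in L$, the group $G_{xL}$ induces a transitive group $X$ of maps $z\mapsto tz+u$ on $L-x$. Identify its translation subgroup with $U\le F$. The abelian group $X/U$ is transitive on $F/U$, so an element having a fixed point acts trivially on $F/U$. If some element has $t\ne1$, then $(t-1)F\subseteq U$. Otherwise $X=U$. In both cases $U=F$, and these translation groups generate $PSL(2,F)$.
\end{proof}

\begin{lemma}\label{crit}
$G\ge SL(V)$ if either of the following holds for some line $L$:
\begin{itemize}
\item[\rm(i)] some element of $G_L$ is trivial on $V/L$ and is not a scalar on $L$; or
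\item[\rm(ii)] some normal subgroup of $G_L$ is virtually solvable on $V/L$ and does not act by scalars on $L$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{psl}, a normal subgroup of $G_L$ that does not act by scalars on $L$ induces at least the infinite simple group $PSL(2,F)$. In case (ii), a suitable term of the derived series of a subgroup of finite index then provides an element as in (i). So assume (i). The derived group $Y$ of the kernel of $G_L$ on $V/L$ induces $SL(L)$ on $L$.

For $v\ne0$, let $T_v$ be the additive group of all $f\in V^*$ such that $f(v)=0$ and $1+v\otimes f\in G$. We claim that some $T_v$ contains a nonzero subspace.

The kernel of $Y$ on $L$ consists of maps $1+\varphi$, where $\varphi$ ranges over an additive subgroup of $\operatorname{Hom}(V/L,L)$. This subgroup is closed under composition with $SL(L)$, and hence with its additive span $\End(L)$. If it is nonzero, the claim follows.

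Otherwise $Y\cong SL(L)$. If $u\in Y$ induces a transvection on $L$, then $u$ is a transvection of $V$. Indeed, in characteristic $2$ we have $u^2=1$, so $(u-1)V$ lies in the fixed space of $u$ on $L$. In other characteristics the central involution of $Y$ provides a complement to $L$ on which $Y$ is trivial. Consequently $\{f(w)\mid f\in T_v\}=F$ whenever $v,w$ are independent. Choose $0\ne h\in T_w$, and choose $v\in\ker h$ independent of $w$. Conjugation by $1+w\otimes h$ sends $f\in T_v$ to $f-f(w)h$. Hence $Fh\subseteq T_v$, as claimed.

The largest subspace of $T_v$ is invariant under $G_{\la v\ra}$, which is transitive on the points of $V/\la v\ra$. It is therefore all of $(V/\la v\ra)^*$. Thus $G$ contains every transvection.
\end{proof}

If $n=3$ then (ii) applies to $G_L$ itself. From now on, $F$ is algebraically closed, $n=4$ or $5$, and we assume that $G\not\ge SL(V)$.

The identity component of the Zariski closure of $G$ is transitive on points. Since $G$ preserves no polarity, \eqref{Knop} shows that $G$ is dense in $GL(V)$. Fix a line $L$. Every element of $G$ fixes a line, and so is conjugate to an element of $G_L$. Hence the characteristic polynomials of the elements of $G_L$ are Zariski dense, as are those of their $m$th powers for any $m\ge1$. It follows that the identity component of the closure of $G_L$ contains a maximal torus of $GL(V)$. It therefore induces the full linear group on each of its composition factors.

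By \eqref{crit}, one of the composition factors in $V/L$ has dimension at least $2$. There is only one such factor $W$, since $\dim V/L\le3$. It is a $G_L$-invariant section, and $G_L$ has dense image in $PGL(W)$. Let $C$ be the group of elements of $G$ fixing every vector of $L$.

\begin{lemma}\label{dense}
$C$ has dense image in $PGL(W)$.
\end{lemma}

\begin{proof}
The closure of this image is normal in $PGL(W)$. If it is trivial, we obtain a homomorphism $\theta\colon G_L^L=PGL(2,F)\to PGL(W)$ with dense image. Every element of $PGL(2,F)$ is conjugate to its inverse, whereas the elements of $PGL(3,F)$ with this property are not dense. Hence $\dim W=2$.

The image under $\theta$ of the diagonal group is isomorphic to $F^*$, and so fixes a point of $W$. Thus there is a homomorphism $t\colon F^*\to F^*$ with the following property: an element of $G_L$ with distinct eigenvalues $\lambda,\mu$ on $L$ has eigenvalues on $W$ whose ratio, in a suitable order, is $t(\lambda/\mu)$.

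Call the vectors $\varepsilon_k-\varepsilon_l\in\mathbb Z^n$ ($k\ne l$) \emph{roots}. By density, some $g\in G$ has eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$ such that $\lambda^\beta\ne1$ for every nonzero sum $\beta$ of at most three roots. Let $i\ne j$, and conjugate the line spanned by the $i$th and $j$th eigenvectors to $L$. This gives a root $\alpha_{ij}$, involving neither $i$ nor $j$, such that $t(\lambda_i/\lambda_j)=\lambda^{\alpha_{ij}}$.

Since $t$ is a homomorphism, $\alpha_{1j}-\alpha_{1i}=\alpha_{ij}$ for distinct $i,j\ge2$. Roots whose pairwise differences are roots all have the same first index, or all have the same second index. Hence some index $k$ is involved in each of $\alpha_{12},\dots,\alpha_{1n}$. Then $k\notin\{1,j\}$ for all $j\ge2$, which is absurd.
\end{proof}

\emph{Completion of the proof of Theorem III.} By \eqref{dense}, some $\gamma_0\in C'$ has distinct eigenvalues on $W$, none equal to $\pm1$. Let $M$ be the line spanned by eigenvectors for two of them. Then $\gamma_0$ is not a scalar on $M$, and fixes every vector of $(L+M)/M$. If $n=4$, this contradicts \eqref{crit}.

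Thus $n=5$. Conjugating $M$ to $L$, we obtain $\gamma\in G_L$ with distinct eigenvalues on $L$ and with $\rank(\gamma-1)=1$ on $V/L$. If $\dim W=3$, then $\gamma$ has eigenvalues $1,1,c$ on $W$, where $c\ne\pm1$.

If $\dim W=2$, then $C'$ is trivial on the remaining composition factor of $V/L$, so $\gamma$ is a transvection on $V/L$. In characteristic $p>0$, the element $\gamma^p$ contradicts \eqref{crit}. If $\gamma$ is trivial on $W$, its normal closure in $G_L$ is unipotent on $V/L$, which also contradicts \eqref{crit}. Hence the characteristic is $0$, and $\gamma$ is a transvection on $W$.

In both cases $W$ has a $2$-dimensional $\gamma$-invariant summand $W_0$ on which $\gamma$ is nonscalar and has nonzero trace. For $\delta\in C$, set $\Delta=\la\gamma,\gamma^\delta\ra$. We claim that $\delta$ can be chosen so that some $\zeta\in\Delta''$ has an eigenvalue $d\ne\pm1$ on $W$. This is an open condition on the image of $\delta$ in $PGL(W)$. By \eqref{dense}, it suffices to satisfy it with any $\delta\in GL(W)$, even over an extension field. Take $\delta$ preserving $W_0$, with $\tr(\gamma\gamma^\delta|_{W_0})$ transcendental over $F$. On $W_0$ the group $\Delta$ is then irreducible and infinite modulo scalars. It is not monomial, since its generators have nonzero trace. Its closure therefore contains $SL(W_0)$, and the claim follows.

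Each of $\gamma$ and $\gamma^\delta$ fixes every vector of a hyperplane of the $3$-space $V/L$. Hence there is a $\Delta$-invariant plane $P\supset L$ such that $\Delta$ is trivial on $P/L$. Since $\delta\in C$, the group $\Delta$ is cyclic on $L$. Thus $\Delta''$ is trivial on $P$. Now $\zeta$ fixes every vector of $P$ and has eigenvalues $d\ne d^{-1}$ on $V/P$. It contradicts \eqref{crit} for the line $(\zeta-1)V$. \qed

\section{Theorem IV}

Let $n\ge6$. For a matrix $\gamma$, let $\nu(\gamma)$ be the minimum of $\rank(\gamma-\lambda)$ as $\lambda$ ranges over the algebraic closure. Call a linear group \emph{sparse} if $\nu(\gamma)\ge4$ for each of its nontrivial elements $\gamma$.

A \emph{datum} is either an ordered pair $(v_1,v_2)$ of independent vectors, or a pair $(v,f)\in V\times V^*$ with $f(v)=1$. For the first kind set $U=\la v_1,v_2\ra$ and $S=V$; for the second set $U=\la v\ra$ and $S=\ker f$. In both cases
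$$U+S=V,\qquad \dim U+\codim S=2.$$
A basis $b_1,\dots,b_n$ is \emph{adapted} to the datum if $b_3=v_1$ and $b_4=v_2$, or if $b_3=v$ and all other $b_i$ lie in $\ker f$, respectively. The adapted bases form an open subset of an affine space.

\begin{lemma}\label{generic}
Over an algebraically closed field, if $\nu(\gamma)\ge4$ then there is a $2$-space $A\subseteq S$ such that the sum $U+A+\gamma A$ is direct.
\end{lemma}

\begin{proof}
Recall that if $\alpha,\beta$ are linear maps with $\rank\alpha\ge2$, and $\alpha s,\beta s$ are dependent for all $s$, then $\beta$ is a scalar multiple of $\alpha$. Let $U_0\supseteq U$ have dimension at most $4$. Then $S$ maps onto $V/U_0$, which has dimension at least $2$. Hence either $s,\gamma s$ are independent modulo $U_0$ for all $s$ in a dense open subset of $S$, or $(\gamma-\lambda)S\subseteq U_0$ for some $\lambda$. In the latter case $\rank(\gamma-\lambda)\le\dim U_0+\codim S$.

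For $U_0=U$ the latter is impossible. Choose $s_1\in S$ with $s_1,\gamma s_1$ independent modulo $U$. Since $\dim S\ge5$, we can also arrange that $s_1$ lies in none of the finitely many subspaces $(\gamma-\lambda)V$ of dimension $4$.

Now take $U_0=U+\la s_1,\gamma s_1\ra$. The second alternative would force $\rank(\gamma-\lambda)=4$ and $(\gamma-\lambda)S=U_0$, contrary to the choice of $s_1$. So there is $s_2\in S$ with $s_2,\gamma s_2$ independent modulo $U_0$. Let $A=\la s_1,s_2\ra$.
\end{proof}

\begin{lemma}\label{extend}
Let $F$ have infinite transcendence degree over a subfield $K$. Let $\Gamma\le GL(n,K)$ be sparse, and take two data of the same kind defined over $K$. Then some $g\in GL(n,F)$ of infinite order sends the first datum to the second, and is such that $\la\Gamma,g\ra$ is sparse and is the free product $\Gamma*\la g\ra$.
\end{lemma}

\begin{proof}
Choose bases $(c_i)$ and $(b_i)$ adapted to the first and second datum, and an element $t\in F$, so that $t$ and the free coordinates of the two bases are algebraically independent over $K$. Define
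$$gc_i=\begin{cases}tb_i,&i=1,2,\\ b_i,&3\le i\le n-2,\\ t^{-1}b_i,&i=n-1,n.\end{cases}$$
Since $n\ge6$, the map $g$ sends the first datum to the second.

For $\epsilon=\pm1$ we have $g^\epsilon=t(\Pi_\epsilon+O(t^{-1}))$, where $\Pi_\epsilon$ does not involve $t$. Its image $A_\epsilon$ and kernel $R_\epsilon$ are
$$A_1=\la b_1,b_2\ra,\qquad R_1=\la c_3,\dots,c_n\ra,$$
$$A_{-1}=\la c_{n-1},c_n\ra,\qquad R_{-1}=\la b_1,\dots,b_{n-2}\ra.$$
We claim that, for $\gamma\in\Gamma$,
$$\gamma A_\epsilon\cap R_{\epsilon'}=0\quad\text{unless $\gamma=1$ and $\epsilon'=-\epsilon$.}\eqno(*)$$

Each instance of $(*)$ is the nonvanishing of a polynomial over $K$ in the free coordinates. It is therefore enough to satisfy it for one choice of adapted bases over $\overline K$. By symmetry we may take $\epsilon=1$. Let $U,S$ belong to the second datum, and let $U'$ be the subspace $U$ of the first. Then $A_1$ can be any $2$-space of $S$ meeting $U$ trivially. Next, $R_{-1}$ can be any subspace of codimension $2$ containing $U+A_1$. Independently, $R_1$ can be any subspace of codimension $2$ containing $U'$. If $\epsilon'=1$, choose $A_1$ with $\gamma A_1\cap U'=0$, and let $R_1$ be a complement to $\gamma A_1$. If $\epsilon'=-1$, choose $A_1$ by \eqref{generic}, and let $R_{-1}$ be a complement to $\gamma A_1$. This proves $(*)$.

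An element of $\Gamma*\mathbb Z$ that is not conjugate into $\Gamma$ is conjugate to a cyclically reduced word. Its image in $GL(n,F)$ has the form
$$w=\gamma_1g^{\epsilon_1}\cdots\gamma_kg^{\epsilon_k},\qquad k\ge1,$$
where $\gamma_i\ne1$ whenever $\epsilon_{i-1}=-\epsilon_i$ (subscripts modulo $k$). Then
$$w=t^k(\Pi+O(t^{-1})),\qquad \Pi=\gamma_1\Pi_{\epsilon_1}\cdots\gamma_k\Pi_{\epsilon_k}.$$
By $(*)$, the map $\Pi$ has image $\gamma_1A_{\epsilon_1}$ and is injective on that $2$-space. Thus $\Pi$ has exactly two nonzero eigenvalues, counted with multiplicity.

Take a nonarchimedean absolute value on the algebraic closure of $F$ with $|t|>1$ that is trivial on the field generated by $K$ and the two bases. Then $w$ has exactly two eigenvalues of absolute value $|t|^k$. The same argument for $w^{-1}$ shows that $w$ has exactly two of absolute value $|t|^{-k}$. Hence each eigenvalue of $w$ has multiplicity at most $\max(2,n-4)=n-4$. Thus $\nu(w)\ge4$, and in particular $w\ne1$.
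\end{proof}

\emph{Proof of Theorem IV.} The transcendence degree of $F$ is $\kappa=|F|$. List all ordered pairs of data of the same kind over $F$, indexed by the ordinals $\alpha<\kappa$. We construct elements $g_\alpha$ recursively. Suppose that the $g_\beta$ with $\beta<\alpha$ freely generate a sparse group. Their entries, together with the $\alpha$th pair of data, lie in a subfield $K$ generated by fewer than $\kappa$ elements. Hence $F$ has infinite transcendence degree over $K$, and \eqref{extend} provides $g_\alpha$. The group generated by all the $g_\alpha$ is free, and is transitive on the data of each kind. \qed

\section{Concluding remarks}

1. We have not determined all pairs $(n,F)$ for which every $2$-transitive subgroup of $GL(n,F)$ contains $SL(n,F)$. For $n\ge6$, it is natural to expect this to hold only when $F$ is locally finite. What remains are the fields of finite transcendence degree that are not locally finite, such as $\mathbb Q$ and $\overline{\mathbb Q}$. Over these, the transcendental elements needed in \eqref{extend} are not available. For $n=3$, the proof in Section 8 works over every infinite field. For $n=4$ and $5$, it uses the assumption that $F$ is algebraically closed.

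\smallskip
2. The Classification enters Theorem I only through \eqref{HL}. Without it, Sections 3 and 5 show that an irreducible group with $a(G)\le q/2e$ has at most two orbits on points, and only one if $q$ is not a square. We do not know how to complete the proof in the elementary style of \cite{CK}. For $q=2,3,4$ and $8$ we have $q/2e<2$, so Theorem I adds nothing to \cite{K}.

\smallskip
3. Irreducibility cannot be dropped from Theorems I and II: over any field, the stabilizer of a point in $GL(n,F)$ has three orbits on antiflags. Case (iii) of Theorem I does occur for large square $q$, since \eqref{count} shows that $GU(n,\sqrt q)$ and $GL(n,\sqrt q)$ each have $\sqrt q+3$ orbits on antiflags.

\end{document}
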